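\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\f}{f}
\DeclareMathOperator{\fvs}{fvs}
\newtheorem{rul}{Coloring Rule}
\title{Tight Bounds on Rainbow Connection Numbers in Terms of Forest Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rainbow connection number} $\rc(G)$ of a connected graph $G$ is the least number of colors in an edge-coloring in which every two vertices are joined by a path with no repeated color. Requiring this path to be a shortest path gives the \emph{strong rainbow connection number} $\src(G)$.

\hspace{24pt} Chandran, Issac, Lauri and van Leeuwen proved that $\rc(G)\le \f(G)+2$, where the \emph{forest number} $\f(G)$ is the largest order of an induced forest of $G$. They conjectured that the correct bound is $\f(G)-1$, the value attained by trees. Lauri conjectured the same bound for $\src(G)$.

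\hspace{24pt} We settle both conjectures. We prove that $\rc(G)\le \f(G)-1$ for every connected graph, and that such a coloring can be found in polynomial time. The second conjecture is false, and the correct order of growth is quadratic: we prove that $\src(G)\le(\f(G)-1)^2$, and that this is best possible up to a constant factor.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. Suppose that the edges of a connected graph $G$ are colored, and call a path \emph{rainbow} if its edges have pairwise different colors. The coloring is a {\bf rainbow coloring} if every two vertices are the ends of a rainbow path, and a {\bf strong rainbow coloring} if every two vertices are the ends of a rainbow shortest path. The least numbers of colors in such colorings are the {\bf rainbow connection number} $\rc(G)$ and the {\bf strong rainbow connection number} $\src(G)$. Both parameters are due to Chartrand, Johns, McKeon and Zhang~\cite{CJMZ}.

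A graph on $n$ vertices has $\rc(G)\le n-1$, since it suffices to give distinct colors to the edges of a spanning tree. Many results improve on this by taking a second parameter into account. For graphs of minimum degree $\delta$, Krivelevich and Yuster~\cite{KY} obtained the bound $20n/\delta$, which Chandran, Das, Rajendraprasad and Varma~\cite{CDRV} lowered to $3n/(\delta+1)+3$ using connected dominating sets. Dong and Li~\cite{DL} proved that $\rc(G)\le 2\alpha(G)-1$, where $\alpha(G)$ is the independence number. Fewer general bounds are known for the strong version. The one closest to our work is due to Chandran, Das, Issac and van Leeuwen~\cite{CDIL}: if $V(G)$ can be partitioned into $k$ cliques, then $\src(G)\le k(k+1)/2$.

Our starting point is the theorem of Chandran, Issac, Lauri and van Leeuwen~\cite{CILL} that $\rc(G)\le \f(G)+2$. Here $\f(G)$ is the {\bf forest number}, the largest number of vertices that induce a forest in $G$. Those authors conjectured that their bound can be lowered to $\f(G)-1$. We prove this conjecture.

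\begin{theorem}\label{thm:rc}
Every connected graph $G$ satisfies $\rc(G)\le \f(G)-1$. Moreover, one can find in polynomial time an induced forest $F$ of $G$ and a rainbow coloring of $G$ with at most $|V(F)|-1$ colors.
\end{theorem}

Equality holds for all trees, so the bound is optimal for every value of $\f(G)$. Since forests are bipartite, we have $\f(G)\le\min\{n,2\alpha(G)\}$. Thus Theorem~\ref{thm:rc} contains both the spanning tree bound and the theorem of Dong and Li. It can also be stated in terms of the minimum size $\fvs(G)=n-\f(G)$ of a feedback vertex set.

\begin{corollary}
Every connected graph $G$ on $n$ vertices satisfies $\rc(G)+\fvs(G)\le n-1$.
\end{corollary}

A stronger conjecture of Lauri~\cite{Lauri}, restated in~\cite{CILL}, asserts that $\src(G)\le \f(G)-1$. We disprove it and determine the correct order of magnitude.

\begin{theorem}\label{thm:src}
The following statements hold.
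\begin{enumerate}
\item[(a)] Every connected graph $G$ with at least two vertices satisfies $\src(G)\le\alpha(G)^2\le(\f(G)-1)^2$.
\item[(b)] For every integer $q\ge1$ there is a connected graph $G$ with $\alpha(G)\le 4q$, $\f(G)\le 8q$ and $\src(G)\ge 2q^2$.
\end{enumerate}
\end{theorem}

Every $q\ge4$ gives a counterexample to Lauri's conjecture. Note that part~(a) does not follow from the clique partition bound of~\cite{CDIL}, as graphs with independence number two may need arbitrarily many cliques to cover their vertices.

\subsection{Overview of the Techniques}
The proof in~\cite{CILL} starts from a maximum induced forest and colors a skeleton that links its components. In Section~\ref{sec:rc} we instead build the forest one tree at a time. We find an induced tree $T$ whose \emph{entire closed neighborhood} has a rainbow coloring with $|V(T)|-1$ colors, delete this neighborhood, and recurse. The trees obtained in this way together form an induced forest. Each of them saves one color, and these savings pay for the edges that join the pieces.

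To color the neighborhood of $T$, we would like to attach each outside vertex to $T$ by two edges carrying two special colors, as is done with two new colors in~\cite{CDRV,CILL}. We have no new colors to spend, so we use the colors of two pendant edges of $T$. This causes difficulty only for vertices that depend on the two corresponding leaves for their attachment. Some of these vertices form cliques by an exchange argument, and the rest are handled by covering $T$ with two subtrees. A similar classification of vertices relative to two leaves, with exchange arguments for independent sets, appears in the proof of Dong and Li~\cite{DL}.

In Section~\ref{sec:src} we first show that $\src(H)\le\alpha(H)$ if $H$ has a universal vertex. We partition $G$ into such graphs and, following the clique partition argument of~\cite{CDIL}, use one further color for each pair of parts. For the lower bound, we take many copies of a star forest, indexed by the vertices of a triangle-free graph. A Ramsey argument yields two identically colored copies that are linked exactly where a color repeats.

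\subsection{Preliminaries}
We write $[k]=\{1,\dots,k\}$ and $|H|=|V(H)|$. For a subgraph $T$ of $G$, the set $N[T]$ consists of $V(T)$ and all vertices with a neighbor in $T$. A vertex is \emph{universal} if it is adjacent to all other vertices. The path on four vertices is denoted by $P_4$, and a graph is \emph{$P_4$-free} if it has no induced $P_4$. The one-vertex graph has $\rc=\src=0$.

An independent set together with any one further vertex induces a forest. Hence every graph $G$ with at least one edge satisfies
\begin{equation}\label{eq:alpha}
\alpha(G)+1\le \f(G)\le 2\alpha(G).
\end{equation}
We use two classical results. Seinsche~\cite{Seinsche} proved that if a $P_4$-free graph has at least two vertices, then either the graph or its complement is disconnected. Also, there are triangle-free graphs of arbitrarily large chromatic number; see Mycielski~\cite{Mycielski}.

\section{Proof of Theorem~\ref{thm:rc}}\label{sec:rc}
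We treat $P_4$-free graphs in Section~\ref{sub:cograph}. For all other graphs, we choose a tree in Section~\ref{sub:tree} and color its neighborhood in Section~\ref{sub:color}. The induction is carried out in Section~\ref{sub:induction}.

\subsection{Step 1: \texorpdfstring{$P_4$}{P4}-free Graphs}\label{sub:cograph}

\begin{lemma}\label{lem:cograph}
Given a connected $P_4$-free graph $G$, one can find in polynomial time an induced forest $F$ and a rainbow coloring of $G$ with at most $|F|-1$ colors.
\end{lemma}
\begin{proof}
We first recall why every $P_4$-free graph has, for some $k$, both a partition into $k$ cliques and an independent set of size $k$. This is clear for a single vertex. Otherwise, by Seinsche's theorem, the vertices split into two nonempty sets with either no edges or all edges between them, and we recurse on both sets. In the first case, take the union of the two partitions and the union of the two independent sets. In the second case, merge each clique of the smaller partition with a different clique of the larger one, and keep the larger independent set. This takes polynomial time.

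Let $Q_1,\dots,Q_k$ and $I$ be the cliques and the independent set obtained for $G$. If $|G|=1$, take $F=G$. Otherwise $I\ne V(G)$, and $I$ with one further vertex induces a forest $F$ on $k+1$ vertices. Color each edge $uv$, where $u\in Q_i$ and $v\in Q_j$, with $(i+j)\bmod k$. Two nonadjacent vertices $u,v$ lie in different cliques. They have a common neighbor $w$, because $G$ is connected and $P_4$-free. The edges $uw$ and $wv$ then have different colors.\qed
\end{proof}

\subsection{Step 2: Choosing a Tree}\label{sub:tree}
Call an induced tree $T$ of $G$ with at least two vertices {\bf saturated} if the following conditions hold.
\begin{enumerate}
\item[(S1)] No vertex outside $T$ has exactly one neighbor in $T$.
\item[(S2)] For each leaf $a$ of $T$, the vertices outside $T$ that are adjacent to $a$ and have exactly one neighbor in $T-a$ form a clique.
\end{enumerate}

\begin{lemma}\label{lem:saturated}
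If $G$ has an induced $P_4$, then one can find in polynomial time a saturated induced tree that is a $P_4$ or has at least five vertices.
\end{lemma}
\begin{proof}
Start with an induced $P_4$ as $T$. If (S1) fails at a vertex $u$, add $u$ to $T$. If (S2) fails at a leaf $a$ because of two nonadjacent vertices $u,v$, remove $a$ and add both $u$ and $v$. In either case the result is an induced tree with one more vertex. The process therefore stops after at most $|G|$ steps, at a tree of the required kind.\qed
\end{proof}

The next lemma provides the two leaves and the two subtrees used by the coloring.

\begin{lemma}\label{lem:split}
Let $T$ be a $P_4$ or a tree with at least five vertices. Then there are distinct leaves $a,b$ of $T$, edges $e_a,e_b$ of $T-\{a,b\}$ (possibly equal), and subtrees $T_a,T_b$ of $T$ such that
\begin{enumerate}
\item[(i)] $V(T_a)\cup V(T_b)=V(T)$;
\item[(ii)] $T_a$ contains $a$, but neither $b$ nor $e_a$;
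\item[(iii)] $T_b$ contains $b$, but neither $a$ nor $e_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T$ is not a star, it has an edge $e$ neither of whose ends is a leaf. Let $T_a$ and $T_b$ be the components of $T-e$. Each contains a leaf of $T$; call these leaves $a$ and $b$, respectively, and put $e_a=e_b=e$.

If $T$ is a star, it has four distinct leaves $a,a',b,b'$. Put $T_a=T-\{b,b'\}$ and $T_b=T-\{a,a'\}$. Let $e_a$ be the edge at $b'$ and let $e_b$ be the edge at $a'$.\qed
\end{proof}

\subsection{Step 3: Coloring the Neighborhood of the Tree}\label{sub:color}
Fix a tree $T$ as in Lemma~\ref{lem:saturated}, and fix $a,b,e_a,e_b,T_a,T_b$ as in Lemma~\ref{lem:split}. We call the tree $C=T-\{a,b\}$ the {\bf core}. By (S1), each vertex of $S=N[T]\setminus V(T)$ has at least two neighbors in $T$. Consequently, the following five sets partition $S$:
\begin{align*}
W&=\{u\in S: u\text{ has at least two neighbors in }C\},\\
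X_a&=\{u\in S: u\text{ has exactly one neighbor in $C$ and is adjacent to $a$ but not to $b$}\},\\
X_b&=\{u\in S: u\text{ has exactly one neighbor in $C$ and is adjacent to $b$ but not to $a$}\},\\
Y&=\{u\in S: u\text{ has exactly one neighbor in $C$ and is adjacent to both $a$ and $b$}\},\\
Z&=\{u\in S: u\text{ has no neighbor in $C$ and is adjacent to both $a$ and $b$}\}.
\end{align*}
By (S2), each of $X_a$, $X_b$ and $Z$ is a clique. We define an edge-coloring $c$ of $G[N[T]]$ by four rules, which concern disjoint sets of edges.

\begin{rul}\label{rul:tree}
Give the edges of $T$ the distinct colors $1,\dots,|T|-1$, so that the edge at $a$ has color $1$ and the edge at $b$ has color $2$.
\end{rul}

In particular, colors $1$ and $2$ do not occur in the core, and $c(e_a),c(e_b)\notin\{1,2\}$.

\begin{rul}\label{rul:X}
For $u\in X_a$, give both edges from $u$ to $T$ color $1$. For $u\in X_b$, give both edges from $u$ to $T$ color $2$.
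\end{rul}

\begin{rul}\label{rul:YZ}
For $u\in Y\cup Z$, put $c(ua)=c(e_a)$ and $c(ub)=c(e_b)$.
\end{rul}

\begin{rul}\label{rul:WY}
For $u\in W\cup Y$, choose a neighbor $x_u$ of $u$ in $C$. Put $c(ux_u)=2$ if $x_u\in V(T_a)$, and $c(ux_u)=1$ otherwise. If $u\in W$, give a second edge from $u$ to $C$ the other color of $\{1,2\}$.
\end{rul}

All remaining edges of $G[N[T]]$ receive color $1$.

\begin{lemma}\label{lem:neighborhood}
The coloring $c$ is a rainbow coloring of $G[N[T]]$ with $|T|-1$ colors.
\end{lemma}
\begin{proof}
Every path in $T$ is rainbow, so two vertices of $T$ are joined by a rainbow path.

Next we join a vertex $u\in S$ to all vertices of $T$. If $u$ has an edge of color $1$ to $C$, then this edge extends to a rainbow path to any vertex of $T-a$. Likewise, an edge of color $2$ to $C$ extends to a rainbow path to any vertex of $T-b$. This settles $u\in W$. It also settles $u\in X_a$ and $u\in X_b$, since these vertices are adjacent to $a$ and to $b$, respectively. If $u\in Y\cup Z$, then the color of $ua$ does not occur in $T_a$, and the color of $ub$ does not occur in $T_b$. So $u$ has rainbow paths to all vertices of $V(T_a)\cup V(T_b)=V(T)$.

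It remains to consider distinct vertices $u,v\in S$. Up to exchanging $u$ and $v$, one of the following cases applies.

\medskip\noindent{\bf Case 1.} $u,v\in W\cup X_a\cup X_b$.

If both lie in $X_a$, or both lie in $X_b$, then they are adjacent. Otherwise, by Coloring Rules~\ref{rul:X} and~\ref{rul:WY}, one of them has an edge of color $1$ to $C$ and the other has an edge of color $2$ to $C$. These two edges and the path in $C$ between their ends form a rainbow path.

\medskip\noindent{\bf Case 2.} $u\in X_a\cup X_b$ and $v\in Y\cup Z$.

If $u\in X_a$, the path $uav$ has colors $1$ and $c(e_a)$. If $u\in X_b$, the path $ubv$ has colors $2$ and $c(e_b)$. In both cases the path is rainbow.

\medskip\noindent{\bf Case 3.} $u\in W\cup Y$ and $v\in Y\cup Z$.

Suppose that $x_u\in V(T_a)$. Go from $u$ to $x_u$, then along $T_a$ to $a$, and then to $v$. The first and last edges have the distinct colors $2$ and $c(e_a)$. Neither color occurs in $T_a$, by Lemma~\ref{lem:split}(ii), so the path is rainbow.

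Otherwise $x_u\in V(T_b)$. Go from $u$ to $x_u$, then along $T_b$ to $b$, and then to $v$. The first and last edges now have the distinct colors $1$ and $c(e_b)$, and neither occurs in $T_b$, by Lemma~\ref{lem:split}(iii).

\medskip\noindent{\bf Case 4.} $u,v\in Z$.

Then $u$ and $v$ are adjacent.\qed
\end{proof}

\subsection{Step 4: The Induction}\label{sub:induction}

\begin{proof}[of Theorem~\ref{thm:rc}]
We construct the forest and the coloring by induction on $|G|$. If $G$ is $P_4$-free, we use Lemma~\ref{lem:cograph}. Otherwise, take $T$ as in Lemma~\ref{lem:saturated}, and color $G_0=G[N[T]]$ with $|T|-1$ colors as in Lemma~\ref{lem:neighborhood}.

Let $G_1,\dots,G_s$ be the components of $G-N[T]$, where possibly $s=0$. By induction, each $G_i$ with $i\in[s]$ has an induced forest $F_i$ and a rainbow coloring with at most $|F_i|-1$ colors. No edge of $G$ joins two of $T,F_1,\dots,F_s$, so their union $F$ is an induced forest of $G$.

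Use pairwise disjoint sets of colors on $G_0,\dots,G_s$. Since $G$ is connected, for each $i\in[s]$ we can choose an edge $g_i$ between $G_i$ and $G_0$. Give each $g_i$ a new color of its own, and give all remaining edges any color already in use. The number of colors is at most
\[
(|T|-1)+\sum_{i=1}^s(|F_i|-1)+s=|F|-1\le \f(G)-1.
\]
Two vertices of the same $G_i$ are joined by a rainbow path inside $G_i$. For distinct $i,j\in[s]$, we join a vertex of $G_i$ to a vertex of $G_j$ by a rainbow path in $G_i$, the edge $g_i$, a rainbow path in $G_0$, the edge $g_j$, and a rainbow path in $G_j$. These five pieces use disjoint sets of colors. Three such pieces suffice if one of the vertices lies in $G_0$. Hence we have a rainbow coloring of $G$.

There are at most $|G|$ recursive calls in total, and each takes polynomial time.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:src}}\label{sec:src}

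\subsection{The Upper Bound}
Let $U$ be a linearly ordered set of vertices of a graph. Its {\bf greedy partition} $U_1,\dots,U_k$ is defined as follows. As long as some vertex of $U$ is unassigned, let $x_i$ be the first such vertex, and let $U_i$ consist of $x_i$ and all its unassigned neighbors in $U$. We call $x_i$ the {\bf center} of $U_i$. The center precedes, and is adjacent to, every other vertex of its part, and it has no neighbor in any later part. In particular, the centers are independent, so $k$ is at most the independence number.

\begin{lemma}\label{lem:universal}
If $H$ has a universal vertex, then $\src(H)\le\alpha(H)$.
\end{lemma}
\begin{proof}
Order $V(H)$ so that a universal vertex comes first. For each vertex $w$, take the greedy partition of the set of neighbors of $w$ that come after $w$. Color each edge $wu$ with $w<u$ by the index of the part that contains $u$ in this partition. All colors lie in $[\alpha(H)]$.

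Let $u,v$ be distinct nonadjacent vertices. They have a common neighbor that precedes both of them, namely the first vertex. Let $w$ be the last common neighbor that precedes both. Suppose that $wu$ and $wv$ have the same color. Then $u$ and $v$ lie in the same part of the partition associated with $w$. The center $x$ of this part is neither $u$ nor $v$, since $u$ and $v$ are nonadjacent. Thus $x$ is a common neighbor of $u$ and $v$ with $w<x<\min\{u,v\}$, contrary to the choice of $w$. So $uwv$ is a rainbow shortest path.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:src}(a)]
Put $\alpha=\alpha(G)$. Let $U_1,\dots,U_k$ be the greedy partition of $V(G)$ in any order, with centers $x_1,\dots,x_k$. An independent set of $G[U_i]$ remains independent when $x_1,\dots,x_{i-1}$ are added, so $\alpha(G[U_i])\le\alpha-i+1$. By Lemma~\ref{lem:universal}, $G[U_i]$ has a strong rainbow coloring with at most $\alpha-i+1$ colors. Use disjoint sets of colors for the different parts. Call an edge \emph{crossing} if its ends lie in different parts. For each pair $i<j$, give all edges between $U_i$ and $U_j$ one new color. The number of colors is at most
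\[
\sum_{i=1}^k(\alpha-i+1)+\binom k2=k\alpha\le\alpha^2.
\]

Given two vertices, choose a shortest path $P$ between them with as few crossing edges as possible. Suppose that $u,v\in U_i$ are distinct nonconsecutive vertices of $P$. They are nonadjacent, so both differ from $x_i$ and are adjacent to it. As $P$ is a shortest path, exactly one vertex $w$ lies between $u$ and $v$ on $P$. If $w\notin U_i$, then replacing $w$ by $x_i$ gives a shortest path with two fewer crossing edges. Hence $w\in U_i$.

It follows that each part visited by $P$ meets $P$ in a single subpath. In particular, the crossing edges of $P$ join distinct pairs of parts and have distinct colors. Replace the subpath in each visited part $U_i$ by a rainbow shortest path of $G[U_i]$ with the same ends. This does not increase the length, and the resulting path is rainbow. Thus $\src(G)\le\alpha^2$, and $\alpha\le \f(G)-1$ by~\eqref{eq:alpha}.\qed
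\end{proof}

\subsection{The Lower Bound}
We begin with an instance of the standard product argument of Ramsey theory.

\begin{lemma}\label{lem:ramsey}
For every nonempty finite set $\Lambda$ and every integer $M\ge1$, there is a triangle-free graph $J$, with each edge labeled by one element of $\Lambda$, that has the following property. In every coloring of $V(J)$ with at most $M$ colors, some color class contains an edge of every label.
\end{lemma}
\begin{proof}
We use induction on $|\Lambda|$. For one label, take a triangle-free graph of chromatic number greater than $M$.

Suppose that $J_0$ has the property for $\Lambda\setminus\{\lambda\}$, and let $K$ be a triangle-free graph of chromatic number greater than $M^{|J_0|}$. Take a labeled copy of $J_0$ for each vertex of $K$. For each edge of $K$, join corresponding vertices of the two copies by edges labeled $\lambda$. The resulting graph $J$ is the Cartesian product of two triangle-free graphs, so it is triangle-free.

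Color $V(J)$ with at most $M$ colors. By the choice of $K$, the copies of $J_0$ at some two adjacent vertices of $K$ are colored identically. In one of these copies, some color class contains edges of all labels other than $\lambda$. Any vertex of this class has the same color as the corresponding vertex of the other copy. So the class of this color in $J$ also contains an edge labeled $\lambda$.\qed
\end{proof}

\noindent{\bf Construction.}
Fix integers $p\ge2$ and $q\ge1$. Let $\Lambda$ be the set of unordered pairs $\{(i,j),(i',j')\}$ of elements of $[p]\times[q]$ with $i\ne i'$. Let $J$ be given by Lemma~\ref{lem:ramsey} for $\Lambda$ and $M=(pq-1)^{pq}$. The graph $G_{p,q}$ has vertices
\[
a_i^x\quad\text{and}\quad b_{ij}^x\qquad(i\in[p],\ j\in[q],\ x\in V(J)).
\]
For $i\in[p]$ and $j\in[q]$, put
\[
A_i=\{a_i^x:x\in V(J)\},\qquad B_j=\{b_{\ell j}^x:\ell\in[p],\ x\in V(J)\}.
\]
There are four kinds of edges.
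\begin{enumerate}
\item[(E1)] Each $a_i^x$ is adjacent to $b_{i1}^x,\dots,b_{iq}^x$.
\item[(E2)] Each $A_i$ is a clique.
\item[(E3)] Distinct vertices $b_{ij}^x$ and $b_{i'j}^y$ of the same set $B_j$ are adjacent whenever $xy\notin E(J)$. This includes the case $x=y$.
\item[(E4)] For each edge of $J$, name its ends $x,y$ and write its label as $\{(i,j),(i',j')\}$, in an arbitrary but fixed order. Add the single edge $b_{ij}^x\,b_{i'j'}^y$.
\end{enumerate}

\begin{lemma}\label{lem:small}
The graph $G_{p,q}$ is connected and $\alpha(G_{p,q})\le p+2q$.
\end{lemma}
\begin{proof}
For each $i$, the edges (E1) and (E2) connect all vertices with first subscript $i$. For any fixed $x$, the clique $\{b_{i1}^x:i\in[p]\}$ meets all these $p$ sets. So the graph is connected.

An independent set has at most one vertex in each $A_i$. If it had three vertices in some $B_j$, then by (E3) their superscripts would form a triangle in $J$. So it has at most two vertices in each $B_j$.\qed
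\end{proof}

\begin{lemma}\label{lem:large}
We have $\src(G_{p,q})\ge pq$.
\end{lemma}
\begin{proof}
Let $c$ be any edge-coloring of $G_{p,q}$ with colors from $[pq-1]$. We find two vertices that are not joined by a rainbow shortest path.

Define the \emph{pattern} of $x\in V(J)$ to be the map $(i,j)\mapsto c(a_i^xb_{ij}^x)$ from $[p]\times[q]$ to $[pq-1]$. There are at most $M$ patterns. By the choice of $J$, there is a pattern $\varphi$ such that every label occurs on an edge of $J$ whose two ends both have pattern $\varphi$. By the pigeonhole principle, $\varphi(i,j)=\varphi(i',j')$ for some $(i,j)\ne(i',j')$.

\medskip\noindent{\bf Case 1.} $i=i'$, and hence $j\ne j'$.

Take a vertex $x$ with pattern $\varphi$, and put $u=b_{ij}^x$ and $v=b_{ij'}^x$. These vertices are nonadjacent, and $a_i^x$ is their only common neighbor in $A_1\cup\dots\cup A_p$. Suppose that they have a common neighbor $w\in B_1\cup\dots\cup B_q$, with superscript $y$. If $xy\notin E(J)$, then $wu$ and $wv$ are both of kind (E3), so $w\in B_j\cap B_{j'}$, which is impossible. If $xy\in E(J)$, then both are of kind (E4), although $xy$ contributes only one such edge. Hence $u\,a_i^x\,v$ is the only shortest path from $u$ to $v$. Its two edges have the same color.

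\medskip\noindent{\bf Case 2.} $i\ne i'$.

Take an edge of $J$ with label $\{(i,j),(i',j')\}$ whose ends both have pattern $\varphi$. Name its ends $x,y$ so that the corresponding edge of kind (E4) is $b_{ij}^x\,b_{i'j'}^y$. The closed neighborhoods of $a_i^x$ and $a_{i'}^y$ are
\[
A_i\cup\{b_{i\ell}^x:\ell\in[q]\}\qquad\text{and}\qquad A_{i'}\cup\{b_{i'\ell}^y:\ell\in[q]\},
\]
and these sets are disjoint. Every neighbor of a vertex of $A_i$ has first subscript $i$, and similarly for $A_{i'}$. So no edge between the two sets has an end in $A_i\cup A_{i'}$. Since $xy\in E(J)$, no edge between them is of kind (E3). Therefore $b_{ij}^x\,b_{i'j'}^y$ is the only edge between them, and
\[
a_i^x\;b_{ij}^x\;b_{i'j'}^y\;a_{i'}^y
\]
is the only shortest path from $a_i^x$ to $a_{i'}^y$. Its first and last edges have colors $\varphi(i,j)$ and $\varphi(i',j')$, which are equal.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:src}(b)]
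Take $G=G_{2q,q}$. By Lemma~\ref{lem:small}, $G$ is connected and $\alpha(G)\le4q$, so $\f(G)\le8q$ by~\eqref{eq:alpha}. By Lemma~\ref{lem:large}, $\src(G)\ge2q^2$.\qed
\end{proof}

\section{Conclusions}
Among connected graphs with forest number at most $k$, the largest rainbow connection number is exactly $k-1$. The largest strong rainbow connection number lies between $2\lfloor k/8\rfloor^2$ and $(k-1)^2$, so it is $\Theta(k^2)$. We have not determined the best constant in this estimate. Our construction violates the inequality $\src(G)\le\f(G)-1$ already with $\f(G)\le32$, but it has a very large number of vertices. It would be interesting to find the smallest forest number, and the smallest order, of a graph that violates this inequality.

\end{document}
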